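\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{\ldotp\ldotp}}
\newcommand{\al}{\mathtt{a}}
\newcommand{\bl}{\mathtt{b}}
\newcommand{\cl}{\mathtt{c}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\jj}{\bar\jmath}
\DeclareMathOperator{\per}{per}

\title{Optimal Seeds Computation for Packed Words\\ and for General Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seed of a word is a subword whose occurrences, possibly overlapping each other and overhanging the ends, cover the word.
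Kociumaka, Kubica, Radoszewski, Rytter, and Wale\'n computed all seeds of a length-$n$ word over an integer alphabet in $\Oh(n)$ time.
We give a deterministic $\Oh(n/\log_\sigma n)$-time algorithm for a packed word over an alphabet of size $\sigma$.
This is optimal and answers a question of Radoszewski and Zuba (2024).
The algorithm finds a shortest seed, counts the seeds, and builds an $\Oh(n)$-bit representation of all of them, which is also optimal.
The representation has a simple form: the leftmost occurrences of the seeds of any given length start in at most three intervals, and these are reported in constant time.
Our second contribution removes the assumption on the alphabet. All seeds can be computed in $\Oh(n)$ time even if letters can only be tested for equality.
\end{abstract}

\section{Introduction}
Quasiperiodicity, introduced by Apostolico and Ehrenfeucht~\cite{AE}, describes words built from overlapping copies of a single word.
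A word $v$ is a \emph{cover} of $u$ if every position of $u$ lies in an occurrence of~$v$.
A subword $v$ of $w$ is a \emph{seed} of $w$ if it is a cover of some word containing~$w$.
A word of length $n$ can have $\Theta(n^2)$ seeds, so algorithms report them in a compact form.

\paragraph{Previous results.}
Iliopoulos, Moore, and Park~\cite{IMP} defined seeds and computed them in $\Oh(n\log n)$ time.
Kociumaka, Kubica, Radoszewski, Rytter, and Wale\'n~\cite{KKRRW} achieved $\Oh(n)$ time. Their output consists of $\Oh(n)$ \emph{packages}, that is, sets of prefixes of one subword with consecutive lengths.
Radoszewski~\cite{Rad} later gave a different linear-time algorithm.
Both linear-time algorithms build a suffix tree and assume a polynomially bounded integer alphabet.

Covers are better understood in two respects.
First, they can be found in linear time using only equality tests on letters~\cite{AFI,MS}.
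For seeds, one can rename the $\sigma$ distinct letters to integers, but this takes $\Oh(n\log\sigma)$ time with order comparisons and $\Oh(n\sigma)$ time with equality tests. We know of no earlier linear-time algorithm in either model.
Second, a word over $[0\dd\sigma)$ can be \emph{packed} into $\Oh(n/\log_\sigma n)$ machine words, and Radoszewski and Zuba~\cite{RZ} computed its covers in $\Oh(n/\log_\sigma n)$ time.
They left sublinear-time computation of seeds as an open problem.

\paragraph{Our results.}
We close both gaps, using deterministic algorithms.
\begin{itemize}
\item For a packed word, a representation of all seeds, their number, and a shortest seed can be computed in $\Oh(n/\log_\sigma n)$ time (Theorem~\ref{thm:main}).
\item Over a general unordered alphabet, the same can be done in $\Oh(n)$ time (Theorem~\ref{thm:general}).
\end{itemize}
Both bounds are optimal, since even deciding whether there is a seed of length~1 requires reading the whole input.
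For comparison, detecting a square with equality tests needs $\Omega(n\log n)$ of them~\cite{ML}.

\paragraph{Interval Representation of Seeds.}
Some words over three letters need $\Omega(n)$ packages (Proposition~\ref{prop:lower}), so a sublinear algorithm needs a different output.
We number positions from~$0$ and group the seeds by length:
\[F_m=\{\,i : w[i\dd i+m)\text{ is the leftmost occurrence of a seed of }w\,\}.\]
We show that $F_m$ is always a union of at most three intervals, and that three may be needed.
Our representation takes $4n+o(n)$ bits and returns these intervals in constant time, given $m$.
Any encoding of the sets $F_m$ needs $\Omega(n)$ bits.

\begin{example}
For the word $\mathtt{ababaabaab}$, used as an example in~\cite{KKRRW}, the non-empty sets are
$F_3=\{0\}$, $F_5=[2\dd3]$, $F_6=\{2\}$, $F_8=[0\dd2]$, $F_9=[0\dd1]$, and $F_{10}=\{0\}$.
\end{example}

\paragraph{Structure of the Paper.}
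Section~\ref{sec:prelim} collects the tools.
Section~\ref{sec:repr} proves the three-interval bound and the lower bounds on the output size.
Section~\ref{sec:long} computes the seeds with lengths in $[\ell\dd2\ell)$ in $\Oh(n/\ell)$ time.
The packed algorithm is assembled in Section~\ref{sec:main}, and general alphabets are treated in Section~\ref{sec:general}.
Two table-based routines are deferred to Section~\ref{sec:impl}.

\paragraph{Our Techniques.}
\begin{description}
\item{\sl Constant description per scale:}
Once two monotone functions describing the ends of $w$ are known, the seeds with lengths in $[\ell\dd 2\ell)$ are defined by $\Oh(1)$ inequalities.
This is the main combinatorial fact behind the packed algorithm.
The overall plan, with tabulation for short lengths and internal pattern matching for each longer scale, is the one used for covers in~\cite{RZ}.
\item{\sl Extreme rotations:}
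A repeated fragment of a periodic word avoids the start of either the smallest or the largest rotation.
Opposite lexicographic orders are used in a similar spirit in~\cite{CP,Runs}.
\item{\sl Alphabet reduction:}
A linear number of comparisons suffices to find all equalities of letters on which the seeds depend.
As in~\cite{KKRRW}, we save time by ignoring fragments that have occurred before. Here they are detected without a suffix tree.
\end{description}

\section{Preliminaries}\label{sec:prelim}
The input is a word $w=w[0]\cdots w[n-1]$, and $w[i\dd j)$ is its \emph{fragment} $w[i]\cdots w[j-1]$.
A positive integer $d$ is a \emph{period} of $x$ if $x[t]=x[t+d]$ whenever both letters exist.
The smallest period is $\per(x)$. The rotations of $x[0\dd\per(x))$ are pairwise distinct.

\subsection{Periodicity}
We use the following standard facts, often without reference.

\begin{fact}\label{fct:per}
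\begin{enumerate}[(a)]
\item (Periodicity Lemma~\cite{FW}) If $x$ has periods $d,d'$ with $d+d'\le|x|$, then it has period $\gcd(d,d')$.
\item If $x$ has period $g$, and a fragment of $x$ of length at least $g$ has a period $d$ dividing $g$, then $x$ has period~$d$.
\item If $x$ has periods $d<d'\le|x|$, then its prefix of length $|x|-d$ has period $d'-d$.
\item If two fragments with period $d$ share at least $d$ positions, then their union has period $d$.
\item Two occurrences of $x$ at distance $g\le|x|$ span a fragment with period $g$.
If they are consecutive and $g+\per(x)\le|x|$, then $g=\per(x)$.
\end{enumerate}
\end{fact}

Let $Z$ be a bi-infinite word with smallest period $g$, and fix any order on its letters.
The positions $u$ for which $Z[u\dd\infty)$ is lexicographically smallest form one residue class modulo $g$, and so do those for which it is largest.
We call these the two \emph{extreme classes} of $Z$.

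\begin{lemma}[\bf Rotation Lemma]\label{lem:rot}
If $Z[s\dd e)=Z[s+d\dd e+d)$, where $s\le e$ and $g\nmid d$, then one of the extreme classes is disjoint from the closed interval $[s\dd e]$.
\end{lemma}
\begin{proof}
We have $Z[e\dd\infty)\ne Z[e+d\dd\infty)$. If the former is smaller, then $Z[u\dd\infty)<Z[u+d\dd\infty)$ for every $u\in[s\dd e]$, so none of these suffixes is the largest. The other case is symmetric.
\end{proof}

\subsection{Model of Computation}
We use the word RAM with words of $\Theta(\log n)$ bits.
Except in Section~\ref{sec:general}, $w$ is a packed word over $[0\dd\sigma)$, where $2\le\sigma\le n^{\Oh(1)}$.
An \emph{LCE query} asks for the length of the longest common prefix, or suffix, of two fragments.
An \emph{IPM query} asks for the occurrences of a fragment $x$ in a fragment $y$ with $|y|<2|x|$. They form an arithmetic progression.

\begin{theorem}[\cite{KK,IPM}]\label{thm:ipm}
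After deterministic $\Oh(n/\log_\sigma n)$-time preprocessing of a packed word, LCE and IPM queries take $\Oh(1)$ time.
\end{theorem}

For a packed vector of $\Oh(n)$ bits, an $o(n)$-bit index for constant-time rank and select queries can be built in $\Oh(n/\log n)$ time~\cite{BH}.

\subsection{Seeds: An Equivalent Characterization}
For $m\in[1\dd n]$, let $a(m)$ and $b(m)$ be the lengths of the longest prefix and the longest suffix of $w$ having a period at most $m$. Let
\[p(m)=\per(w[0\dd a(m)))=\min\{m' : a(m')\ge a(m)\}.\]
The functions $a$ and $b$ are non-decreasing, and $p(m)\le m\le a(m),b(m)$.

\begin{definition}
A fragment $v=w[i\dd i+m)$ is a \emph{forward seed} if $v$ occurs at positions $i=z_0<\dots<z_r$ such that consecutive ones differ by at most $m$ and $z_r\ge n-b(m)$.
\end{definition}

In this case $w[z_r\dd n)$ has a period $g\le m$, so $v$ recurs every $g$ positions for as long as it fits.
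Hence we may take $z_0,\dots,z_r$ to be \emph{all} the occurrences from $i$ on, and then $z_r>n-2m$.

The next lemma restates, length by length, the description of seeds by quasiseeds and left and right candidates from~\cite{KKRRW}; see also~\cite{Chr}.

\begin{lemma}\label{lem:char}
We have $i\in F_m$ if and only if $w[i\dd i+m)$ is a forward seed and
\begin{equation}\label{eq:left}
0\le i\le\min(p(m)-1,\;a(m)-m).
\end{equation}
\end{lemma}
\begin{proof}
Let $v=w[i\dd i+m)$. Suppose that $i\in F_m$, and let $i=z_0<\dots<z_r$ be all occurrences of $v$ in $w$.
In a superstring of $w$ covered by $v$, consecutive occurrences are at distance at most $m$, so the same holds for the $z_t$.
If $z_r+m<n$, the next occurrence in the superstring ends beyond $w$, so $w[z_r\dd n)$ has a period at most~$m$. If $z_r+m=n$, this is trivial.
Thus $v$ is a forward seed, and symmetrically $i+m\le a(m)$.
Finally, $i<p(m)$, as otherwise $v$ would occur at $i-p(m)$.

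Conversely, both $w[0\dd i+m)$ and $w[z_r\dd n)$ have periods at most $m$. Continuing these periods outwards gives a superstring covered by $v$.
The fragments of length $m$ at positions $0,\dots,i$ begin with distinct rotations of $w[0\dd p(m))$, so the occurrence at $i$ is leftmost.
\end{proof}

\begin{fact}[\cite{KKRRW}, Section~2]\label{fct:local}
If $2|v|-1\le|x|$, then $v$ is a seed of $x$ if and only if it is a seed of every subword of $x$ of length $2|v|-1$.
\end{fact}

The \emph{unary code} of a non-decreasing function $f:[1\dd n]\to[0\dd n]$ is the vector $0^{f(1)}1\,0^{f(2)-f(1)}1\cdots$ of at most $2n$ bits. Border tables are known to admit encodings of this kind; see, e.g.,~\cite{Tis}.
With rank and select we can evaluate $f$, and find the first $m$ with $f(m)\ge\gamma$ for a given $\gamma$, in constant time.
In particular, the code of $a$ gives access to $p$.
We prove the following lemma in Section~\ref{sec:impl}.

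\begin{lemma}\label{lem:ab}
The unary codes of $a$ and $b$ can be computed in $\Oh(n/\log_\sigma n)$ time.
\end{lemma}

\section{Representation Theorem}\label{sec:repr}
Barbero, Gamard, and Grandjean~\cite{BGG} showed that the equal-length covers of a bi-infinite word form chains of consecutive subwords, and they gave an example with two chains.
The first step of the proof below is their observation that two consecutive occurrences of a cover enclose at most one occurrence of another word of the same length.

\begin{theorem}[\bf Three Intervals Theorem]\label{thm:three}
Every set $F_m$ is a union of at most three intervals.
\end{theorem}
\begin{proof}
Extend $w$ to a bi-infinite word $W$ by continuing the smallest period of $w[0\dd a(m))$ to the left and the smallest period of $w[n-b(m)\dd n)$ to the right.
By Lemma~\ref{lem:char}, a length-$m$ subword of $w$ is a seed of $w$ if and only if it covers $W$.
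The periodic left part of $W$ has $p(m)$ distinct subwords of length $m$, indexed by their positions modulo $p(m)$.
Let $Q$ be the set of indices of those that cover $W$.
Then $F_m$ is the part of $Q$ satisfying~\eqref{eq:left}, so it suffices to show that $Q$ consists of at most two cyclic intervals.

Suppose not. Then there are subwords $v_1,u_1,v_2,u_2,v_3,u_3$, in this cyclic order, such that each $v_k$ covers $W$ and no $u_k$ does. Their indices are taken modulo~3.

Let $z<z'$ be consecutive occurrences of $v_k$, so $z'-z\le m$.
The fragment $W[z\dd z'+m)$ has period $z'-z$.
The word $W[z\dd z')$ is not a proper power, since otherwise $v_k$ would occur in between.
Hence the length-$m$ fragments starting in $[z\dd z')$ are distinct.
It follows that any two of $v_1,v_2,v_3$ alternate in $W$.
Their occurrences therefore follow the order $v_1,v_2,v_3,v_1,\dots$ everywhere, as they do in the left part.

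A \emph{$k$-step} is a fragment spanned by an occurrence of $v_k$ and the next occurrence of $v_{k+1}$. Its \emph{shift} is the distance between these occurrences.
Three consecutive steps have total shift at most $m$. In particular, $k$ and the shift determine the step as a word.
If all $k$-steps had the same shift, then $u_k$ would occur at a fixed offset from every occurrence of $v_k$, and it would cover $W$.
So let $\lambda_k$ be the smallest shift of a $k$-step, and let $\lambda_k+d_k$ be another one, with $d_k>0$.
For $g=\lambda_1+\lambda_2+\lambda_3$ we have $g+d_k\le m$.

Glue the shortest steps cyclically, identifying the end $v_{k+1}$ of each with the beginning of the next.
This gives a bi-infinite word $Z$ with period $g$, in which the $k$-steps start at positions $z_k$ with $z_{k+1}=z_k+\lambda_k$.
Every length-$m$ fragment of $Z$ lies within a step, so $v_1$ occurs just once per $g$ positions. Thus $g$ is the smallest period of $Z$.

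Fix $k$, and glue the shortest $(k+1)$-step, the shortest $(k+2)$-step, and the $k$-step with shift $\lambda_k+d_k$.
The resulting word $T$ contains $v_{k+1}$ exactly twice, at distance $g+d_k\le m$, so it has period $g+d_k$.
It begins with $Z[z_{k+1}\dd z_k+g+m)$.
Hence $Z[u]=Z[u+g+d_k]=Z[u+d_k]$ for $z_{k+1}\le u<z_k+m-d_k$, and in particular for $z_{k+1}\le u<z_k+g$.
Moreover, $g\nmid d_k$. Otherwise $T$ would have period $g$ by Fact~\ref{fct:per}(b), giving a third occurrence of $v_{k+1}$.

By the Rotation Lemma, an extreme class of $Z$ avoids $[z_{k+1}\dd z_k+g]$, so it has an element strictly between $z_k$ and $z_{k+1}$.
This holds for $k=1,2,3$. The three open intervals are disjoint modulo $g$, but there are only two extreme classes, a contradiction.
\end{proof}

\begin{example}
Three intervals may be needed. Consider
\[u=\mathtt{ababa}\cdot\mathtt{ababa}\cdot\mathtt{aba}\cdot\mathtt{ababa}\cdot\mathtt{ab}\cdot\mathtt{ababaaba}.\]
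The word $\mathtt{ababaaba}$ occurs in $u$ at $0,5,13,20$, and $\mathtt{abaababa}$ occurs at $2,10,15$. These are the two words from the example in~\cite{BGG}.
The length-8 subwords at positions $1$, $3$, and $4$ have occurrence sets $\{1,14\}$, $\{3,11\}$, and $\{4,12\}$.
Obtain $w$ by inserting $\cl$ after every letter of $u$.
Then $n=56$, $a(16)=26$, $p(16)=10$, and Lemma~\ref{lem:char} gives $F_{16}=\{0\}\cup\{3,4\}\cup\{9\}$.
\end{example}

\begin{proposition}\label{prop:lower}
Over a three-letter alphabet, the sequence $F_1,\dots,F_n$ needs $\Omega(n)$ bits in the worst case, and the set of seeds may need $\Omega(n)$ packages.
\end{proposition}
\begin{proof}
Let $w=\al\,\cl u\,\cl u$, where $u\in\{\al,\bl\}^k$ ends with $\bl$.
For $1\le t\le k$, the word $v_t=\cl u\,\cl u[0\dd t)$ occurs only at position~1. It is a forward seed, because $w[1\dd n)$ has period $k+1$.
So $v_t$ is a seed if and only if the prefix $\al v_t$ has a period at most $|v_t|$.
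Since $\al\cl$ occurs only once in $w$, this holds exactly when $u[t-1]=\al$.
Thus the sets $F_m$ determine $u$.
For $u=(\al\bl)^{k/2}$, the word $v_t$ is a seed exactly for odd $t$, and no package of seeds contains two of these words.
\end{proof}

\section{Computing Long Seeds}\label{sec:long}
In this section we assume that the structure of Theorem~\ref{thm:ipm} has been built.

\begin{definition}
A \emph{cell} is a set of integer pairs $(i,m)$ defined by integers $\pi\ge1$ and $\kappa$, and by $\Oh(1)$ inequalities
\[\varepsilon_0\,i+\varepsilon_1\,m+\varepsilon_2\,\pi\lfloor (m+\kappa)/\pi\rfloor+\varepsilon_3\,b(m)\le\gamma,
\qquad \varepsilon_0,\dots,\varepsilon_3\in\{-1,0,1\},\quad \gamma\in\mathbb{Z}.\]
\end{definition}

For a fixed $m$, the values $i$ in a cell form an interval.

\begin{theorem}[\bf Scale Theorem]\label{thm:scale}
Let $\ell$ be a power of two with $64\le\ell\le n$.
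In $\Oh(n/\ell)$ time we can compute $\Oh(1)$ cells, each with $\pi\le\ell$, with the following property.
For $m\in[\ell\dd2\ell)$, $m\le n$, we have $i\in F_m$ if and only if \eqref{eq:left} holds and $(i,m)$ belongs to one of the cells.
\end{theorem}

Put $\eta=\ell/64$.
An \emph{anchor} is a fragment $Y=w[c\dd c+h)$ with $62\eta\le h\le130\eta$.
Its \emph{candidates} are the fragments $w[c-x\dd c+h+y)$ with $0\le x,y\le\eta$. We identify a candidate with the pair $(x,y)$.
The two subsections below distinguish anchors by their period.

\subsection{Anchors with a Long Period}
Suppose that $\per(Y)>8\eta$.
Let $c=q_0<q_1<\cdots$ be the occurrences of $Y$ from $c$ on. They are more than $8\eta$ apart.
Let $L_t$ and $R_t$ be the largest $x,y\le\eta$ such that
\[w[q_t-x\dd q_t)=w[c-x\dd c)\quad\text{and}\quad w[q_t+h\dd q_t+h+y)=w[c+h\dd c+h+y).\]
All these numbers are obtained with $\Oh(n/\ell)$ IPM and LCE queries.

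A candidate $v=(x,y)$ \emph{matches at $t$} if $x\le L_t$ and $y\le R_t$, that is, if it occurs at $q_t-x$. Every candidate matches at~$0$.
Let $\Phi_t$ be the set of candidates $v$ that match at $t$ and satisfy $q_{s'}-q_s\le|v|$ for every two consecutive indices $s<s'\le t$ at which they match.

\begin{lemma}\label{lem:skip}
If $v\in\Phi_t$ and $s<s'\le t$ are consecutive indices at which $v$ matches, then $s'\le s+2$.
\end{lemma}
\begin{proof}
Suppose that $s'\ge s+3$. Let $\pi=\per(Y)$ and $g=q_{s'}-q_s\le|v|\le h+2\eta$.
Each distance $d=q_{r+1}-q_r$ with $s\le r<s'$ is at most $g-2\pi$. So $d+\pi<h$, and $d=\pi$ by Fact~\ref{fct:per}(e).
Hence $\pi$ divides $g$, and $w[q_s\dd q_{s'}+h)$ has period $\pi$.
The fragment spanned by the two occurrences of $v$ has period $g$, so it has period $\pi$ by Fact~\ref{fct:per}(b).
Then $v$ matches at $s+1$, a contradiction.
\end{proof}

For a fixed $t$, let $M(v)$ be the set of indices $s\le t$ at which $v$ matches.

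\begin{lemma}[\bf Few Patterns Lemma]\label{lem:few}
There are $\Oh(1)$ distinct sets $M(v)$ with $v\in\Phi_t$.
\end{lemma}
\begin{proof}
For $v=(x,y)$, the set $M(v)$ is determined by $\{s\le t:L_s<x\}$ and $\{s\le t:R_s<y\}$.
We bound the number of sets of the first kind. The mirror-image argument applies to the second kind.

Let $v_k=(x_k,y_k)\in\Phi_t$, for $0\le k\le K$, give distinct sets, with $x_0<\dots<x_K$.
For $k\ge1$, choose an index $s_k\le t$ such that $\Lambda_k:=L_{s_k}$ satisfies
\begin{equation}\label{eq:inter}
x_{k-1}\le\Lambda_k<x_k.
\end{equation}
For $k'\ge k$, the candidate $v_{k'}$ does not match at $s_k$.
So $0<s_k<t$, and $v_{k'}$ matches at both $s_k-1$ and $s_k+1$ by Lemma~\ref{lem:skip}.
Put $d_k=q_{s_k}-q_{s_k-1}$ and $e_k=q_{s_k+1}-q_{s_k}$. Then
\begin{equation}\label{eq:de}
d_k+e_k\le x_k+h+y_k,\qquad\text{and therefore}\qquad 8\eta<d_k,e_k<h-6\eta.
\end{equation}
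Write $X[u]=w[c+u]$, so that $Y=X[0\dd h)$ and $v_k=X[-x_k\dd h+y_k)$. For $k\le k'$ we have:
\begin{enumerate}[(i)]
\item $X[0\dd h+y_{k'})$ has period $d_k$. Indeed, it occurs at $q_{s_k-1}$, and its suffix from offset $d_k$ is a prefix of the occurrence of $Y$ at $q_{s_k}$.
\item $X[-x_{k'}\dd h)$ has period $e_k$, by the symmetric argument at $q_{s_k+1}$.
\item $X[-\Lambda_k\dd h)$ has period $d_k$, but $X[-\Lambda_k-1]\ne X[d_k-\Lambda_k-1]$. Indeed, the $\eta$ letters preceding $q_{s_k}$ are $X[d_k-\eta\dd d_k)$.
\end{enumerate}
By (iii), $d_k$ determines $\Lambda_k$, so the $d_k$ are distinct.
If $K>5\cdot130$, then six of them lie in an interval of length~$\eta$.
Keep these six indices and renumber them $1,\dots,6$ in order. Then \eqref{eq:inter} still holds for $2\le k\le6$.

Let $D=\max_k d_k$.
The word $X[0\dd h-D)$ is longer than $6\eta$. By Fact~\ref{fct:per}(c), every difference $|d_k-d_{k'}|$ with $k\ne k'$ is its period.
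Hence its smallest period $\delta\le\eta$ divides all these differences.
Let $X[-\lambda\dd\mu)$ be the maximal extension of $X[0\dd h-D)$ with period $\delta$ inside $X[-x_6\dd h)$.
We show that this extension is too long, using the six indices in three pairs.

\emph{The right end.}
By (i), $X[0\dd h+y_2)$ has periods $d_1$ and $d_2$.
Its prefix of length $h+y_2-\min(d_1,d_2)$ therefore has period $|d_1-d_2|$, and so period $\delta$ by Fact~\ref{fct:per}(b).
With \eqref{eq:de}, this gives $\mu\ge h+y_2-d_2\ge e_2-x_2$.

\emph{The left end.}
By (iii), $X[-\Lambda_5\dd h)$ has periods $d_5$ and $d_6$.
In the same way, $X[-\Lambda_5\dd h-\min(d_5,d_6))$ has period $\delta$. This gives $\lambda\ge\Lambda_5\ge x_4$.

\emph{The difference $x_4-x_2$.}
Let $k\in\{3,4\}$. Since $\Lambda_k+1\le x_4\le\lambda$, the fragment $X[-\Lambda_k-1\dd3\eta)$ has period $\delta$.
By (iii), the fragment $X[d_k-\Lambda_k\dd d_k+3\eta)$ equals $X[-\Lambda_k\dd3\eta)$ but is preceded by a different letter.
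So it has period $\delta$ and cannot be extended to the left with this period.
For both values of $k$ it contains the positions $[D\dd D+2\eta)$. By Fact~\ref{fct:per}(d), the two fragments start at the same position.
Thus $\Lambda_4-\Lambda_3=d_4-d_3$, which is a positive multiple of $\delta$. Now \eqref{eq:inter} yields $x_4-x_2>\delta$.

Altogether, $\lambda+\mu\ge x_4+e_2-x_2>e_2+\delta$.
By (ii), $X[-x_6\dd h)$ has period $e_2$. So $X[-\lambda\dd\mu)$ has period $\gcd(e_2,\delta)$ by the Periodicity Lemma, and the whole of $X[-x_6\dd h)$ has this period by Fact~\ref{fct:per}(b).
This contradicts $\per(Y)>8\eta$. Hence $K\le650$.
\end{proof}

\begin{lemma}\label{lem:aper}
If $\per(Y)>8\eta$, then in $\Oh(n/\ell)$ time we can compute $\Oh(1)$ cells whose union consists of the pairs $(i,m)$ such that $w[i\dd i+m)$ is both a candidate and a forward seed.
\end{lemma}
\begin{proof}
A \emph{chain to $t$} is a set $S\subseteq[0\dd t]$ that contains $0$ and $t$, and whose consecutive elements differ by at most~2.
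It defines the \emph{triangle}
\[T(S)=\{(x,y): 0\le x\le\min_{s\in S}L_s,\ \ 0\le y\le\min_{s\in S}R_s,\ \ x+h+y\ge G(S)\},\]
where $G(S)$ is the largest $q_{s'}-q_s$ over consecutive elements $s<s'$ of $S$, and $G(\{0\})=0$.
By Lemma~\ref{lem:skip}, $\Phi_t$ is the union of these triangles.
Let $\T_t$ be the family of the inclusion-maximal non-empty ones.

If $T(S)\ne\emptyset$, then it contains the candidate $v=(\min_S L_s,\min_S R_s)$.
The set $M(v)\supseteq S$ is a chain, and $T(M(v))\supseteq T(S)$.
So every member of $\T_t$ is of the form $T(M(v))$ with $v\in\Phi_t$, and $|\T_t|=\Oh(1)$ by Lemma~\ref{lem:few}.

To obtain $\T_t$, take each triangle of $\T_s$ for $s\in\{t-2,t-1\}$, $s\ge0$.
Add the constraints $x\le L_t$, $y\le R_t$, and $x+h+y\ge q_t-q_s$, and keep the maximal non-empty results.
A triangle is given by three numbers, so this takes constant time for each $t$.

A candidate $(x,y)$ of length $m$ is a forward seed if and only if it belongs to some $\Phi_t$ with $q_t-x\ge n-b(m)$.
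We may require $q_t>n-2(h+2\eta)$, which leaves $\Oh(1)$ values of $t$.
Substituting $x=c-i$ and $y=i+m-c-h$ turns each triangle of $\T_t$, together with the last inequality on $b(m)$, into a cell with $\pi=1$.
\end{proof}

\subsection{Anchors with a Short Period}
Suppose now that $\pi=\per(Y)\le8\eta$.
A \emph{run} is a maximal fragment with period $\pi$ that contains an occurrence of $Y$.
Let $w[s_0\dd e_0)$ be the run containing the anchor, and let $w[s_t\dd e_t)$, for $t=1,2,\dots$, be the subsequent runs.
Runs are longer than $7\pi$ and overlap by fewer than $\pi$ positions.
Hence there are $\Oh(n/\ell)$ of them, and $e_t<s_{t+2}$.

To find the runs, we ask $\Oh(n/\ell)$ IPM queries for $Y$ and extend the first and the last occurrence in each answer using LCE queries. This suffices because a progression with three or more terms lies in one run.

\begin{lemma}\label{lem:per}
Consider the fragments $w[i\dd i+m)$ that contain the anchor, lie within $w[s_0\dd e_0)$, and satisfy $i<s_0+\pi$ and $m<2\ell$.
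In $\Oh(n/\ell)$ time we can compute $\Oh(1)$ cells whose union consists of the pairs $(i,m)$ for which such a fragment is a forward seed.
\end{lemma}
\begin{proof}
Let $Z$ be the bi-infinite word with period $\pi$ that agrees with $w$ on $[s_0\dd e_0)$.
Choose an occurrence $c+\Delta_t$ of $Y$ in run $t$, with $\Delta_0=0$. Then $w[u]=Z[u-\Delta_t]$ for $u\in[s_t\dd e_t)$. Define
\[\alpha_t(i)=\min\{u\ge s_t: u\equiv i+\Delta_t \!\!\pmod\pi\},\qquad
\omega_t(j)=\max\{u\le e_t: u\equiv j+\Delta_t\!\!\pmod\pi\}.\]
Let $v=w[i\dd j)$ be one of the considered fragments, with $m=j-i$. Each occurrence of $v$ from $i$ on lies in a run.
The word $v$ occurs in run $t$ if and only if $\omega_t(j)-\alpha_t(i)\ge m$, and then its occurrences there cover exactly $[\alpha_t(i)\dd\omega_t(j))$.
Since $e_t<s_{t+2}$, occurrences at distance at most $m$ lie in the same run or in consecutive runs.
Hence $v$ is a forward seed if and only if, for some $t$,
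\begin{align}
\alpha_r(i)&\le\omega_{r-1}(j) &&\text{for }1\le r\le t,\label{eq:J}\\
\omega_r(j)-\alpha_r(i)&\ge m &&\text{for }1\le r\le t,\label{eq:O}\\
\omega_t(j)-m&\ge n-b(m).\label{eq:E}
\end{align}
We may require $e_t>n-2\ell$, which leaves $\Oh(1)$ \emph{final} values of $t$.

Write $j=\jj+k\pi$ with $0\le\jj<\pi$, so that $\omega_r(j)=\omega_r(\jj)$.
For $i\in[s_0\dd s_0+\pi)$ and $\jj\in[0\dd\pi)$, set $A_r=\alpha_r(i)-i$ and $B_r=\omega_r(\jj)-\jj$.
As a function of $i$, the number $A_r$ takes at most two values, each on an interval. The same is true of $B_r$ as a function of $\jj$.
Group the pairs $(i,\jj)$ satisfying \eqref{eq:J} according to the sequence $(A_1,B_0,\dots,A_t,B_{t-1})$, and call the non-empty groups \emph{$t$-pieces}.
A piece is defined by an interval for $i$, an interval for $\jj$, and a lower bound on $\jj-i$.

\begin{claim}
For every $t$ there are at most nine $t$-pieces.
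\end{claim}
\begin{proof}[Proof of the claim]
Condition \eqref{eq:J} forces $\alpha_r(i)$ and $\omega_{r-1}(\jj)$ into the interval $I_r=[s_r\dd e_{r-1}]$, which is thus non-empty.
We have $\Delta_r\not\equiv\Delta_{r-1}\pmod\pi$, as otherwise the union of the two runs would have period $\pi$.
The possibly empty word $w[s_r\dd e_{r-1})$ occurs in $Z$ at both $s_r-\Delta_r$ and $s_r-\Delta_{r-1}$.
By the Rotation Lemma, each of the shifted intervals $I_r-\Delta_r$ and $I_r-\Delta_{r-1}$ avoids an extreme class of $Z$.

Split the range of $i$ into at most three intervals, so that no element of an extreme class lies strictly between two elements of the same interval.
Let $i<i'$ lie in the same interval and satisfy $\alpha_r(i),\alpha_r(i')\in I_r$.
If they had different values of $A_r$, then $\alpha_r(i')=\alpha_r(i)+(i'-i)-\pi$.
The interval $I_r-\Delta_r$ would then contain all residues of $[i'\dd i+\pi]$, and so it would meet both extreme classes.
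Hence the interval containing $i$ determines every $A_r$.
The same argument, with $I_r-\Delta_{r-1}$, splits the range of $\jj$ into at most three intervals that determine every $B_{r-1}$.
\end{proof}

We compute the pieces for increasing $t$. The extreme classes are not needed for this.
Each $t$-piece is split into at most four parts according to $A_{t+1}$ and $B_t$. We then impose \eqref{eq:J} for $r=t+1$ and discard the empty parts.
With each $t$-piece we store $A_t$ and $\min_{1\le r<t}(B_r-A_r)$.
By the claim, a step takes constant time.

For a final $t$, split each $t$-piece according to $B_t$. On each part, \eqref{eq:O} and \eqref{eq:E} become
\[k\pi\le\min_{1\le r\le t}(B_r-A_r)\qquad\text{and}\qquad i+B_t-k\pi\ge n-b(m).\]
Since $s_0\le i<s_0+\pi$, we have $k=\lfloor(m+\kappa)/\pi\rfloor$ for some $\kappa\in\{s_0,s_0+\pi\}$.
For each of these two values, substitute this expression for $k$, and substitute $\jj=i+m-k\pi$.
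The bounds $0\le\jj<\pi$, which are implied by the piece, ensure that the substituted value of $k$ is the correct one.
Adding $i\le c$, $c+h\le i+m\le e_0$, and $m<2\ell$ gives a cell.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scale}}
Take all anchors with $c\le2\ell$ and $h\le128\eta$ such that $\eta$ divides both $c$ and $h$. There are $\Oh(1)$ of them.
If $i\in F_m$ and $m\in[\ell\dd2\ell)$, then $i<2\ell$. Rounding the ends of $w[i\dd i+m)$ inwards to multiples of $\eta$ shows that it is a candidate of one of these anchors.

For each anchor $Y$, find the first occurrence of $Y[0\dd16\eta)$ in $Y$ at an offset in $[1\dd 8\eta]$, and test whether this offset is a period of $Y$.
This takes one IPM query and one LCE query. It succeeds exactly when $\per(Y)\le8\eta$, and the offset is then $\per(Y)$.

If $\per(Y)>8\eta$, apply Lemma~\ref{lem:aper}.
Otherwise, let $\pi=\per(Y)$ and apply Lemma~\ref{lem:per}.
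This covers all the leftmost occurrences within the run $w[s_0\dd e_0)$, since they start before $s_0+\pi$.
Any candidate not contained in the run is a candidate of $w[s_0-1\dd c+h)$ or of $w[c\dd e_0+1)$.
We use each of these two fragments as a further anchor, provided that it exists and extends $Y$ by at most $\eta$ letters.
Neither has period $\pi$, so by Fact~\ref{fct:per}(a,b) neither has a period at most $h-\pi$.
Thus Lemma~\ref{lem:aper} applies to them.

The resulting cells contain only forward seeds, and they contain every $(i,m)$ with $i\in F_m$ and $m\in[\ell\dd2\ell)$.
Lemma~\ref{lem:char} completes the proof.\qed

\section{Main Algorithm}\label{sec:main}
Let $\theta$ be the largest power of two not exceeding $\max(64,\epsilon\log_\sigma n)$, where $\epsilon>0$ is a small constant.
Our target time is $\Oh(n/\theta)$. We assume $n\ge3\theta$, as otherwise $n=\Oh(1)$.

We shall use a constant number of lookup tables indexed by $\Oh(\theta\log\sigma)$ bits.
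If $\theta>64$ and $\epsilon$ is small enough, each table has at most $\sqrt n$ entries and is filled by brute force in $o(n/\log n)$ time.
If $\theta=64$, we build no tables and evaluate each required entry directly in constant time.

\begin{lemma}\label{lem:short}
The sets $F_m$ for all $m<\theta$ can be computed in $\Oh(n/\theta)$ time.
\end{lemma}
\begin{proof}
Consider the length-$3\theta$ fragments that start at multiples of $\theta$, together with the length-$3\theta$ suffix of~$w$.
Every fragment of length at most $2\theta$ lies in one of them.
By Fact~\ref{fct:local}, a word shorter than $\theta$ is a seed of $w$ if and only if it is a seed of all these fragments.
If $\theta>64$, we remove duplicates using a table, which leaves at most $\sqrt n$ words.
We then test the fewer than $\theta^2$ pairs $(i,m)$ satisfying \eqref{eq:left} and $m<\theta$ against each remaining word by brute force.
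This takes $\sqrt n\cdot\theta^{\Oh(1)}$ time if $\theta>64$, and $\Oh(n)$ time otherwise.
\end{proof}

The second auxiliary lemma, also proved in Section~\ref{sec:impl}, aggregates the sets $F_m$ without visiting each $m$.

\begin{lemma}\label{lem:count}
Suppose that we are given the codes of $a$ and $b$, and the cells of Theorem~\ref{thm:scale} for all powers of two $\ell\in[\theta\dd n]$.
Then $\sum_{m\ge\theta}|F_m|$ and the packed bit vector of $\{m\ge\theta:F_m\ne\emptyset\}$ can be computed in $\Oh(n/\theta)$ time.
\end{lemma}

\begin{theorem}[\bf Main Result]\label{thm:main}
Given a packed word $w\in[0\dd\sigma)^n$, in $\Oh(n/\log_\sigma n)$ deterministic time we can compute:
\begin{enumerate}[(a)]
\item a structure of $4n+o(n)$ bits that, given $m$, returns $F_m$ as at most three intervals in $\Oh(1)$ time, without access to $w$;
\item the number of seeds of $w$, the packed bit vector of their lengths, and a shortest seed.
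\end{enumerate}
\end{theorem}
\begin{proof}
Build the structure of Theorem~\ref{thm:ipm}, and compute the codes of $a$ and $b$ with their rank and select indexes (Lemma~\ref{lem:ab}).
Compute $F_m$ for $m<\theta$ (Lemma~\ref{lem:short}) and store these sets as intervals.
Apply the Scale Theorem to $\ell=\theta,2\theta,4\theta,\dots$, in total time $\sum_\ell\Oh(n/\ell)=\Oh(n/\theta)$.

The structure in (a) consists of the two indexed codes and $\Oh(\log n)$ further machine words.
For $m\ge\theta$, we evaluate $a(m)$, $b(m)$, and $p(m)$, obtain one interval from each of the $\Oh(1)$ cells of the relevant scale, intersect the intervals with \eqref{eq:left}, and merge them.
By Theorem~\ref{thm:three}, at most three intervals remain.

Part (b) follows from Lemma~\ref{lem:count}. A shortest seed is read from the first non-empty set $F_m$.
\end{proof}

Using select queries on the vector of lengths, we can list the seeds in constant time each.
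If we keep the structure of Theorem~\ref{thm:ipm}, we can also test in constant time whether a given fragment of length $m$ is a seed.
One IPM query finds its first occurrence within the first $2m-1$ letters of $w$, if there is one, and we look that position up in $F_m$.

\section{Seeds over General Alphabets}\label{sec:general}
In this section the letters of $w$ can only be tested for equality.

\begin{lemma}[\bf Alphabet Reduction Lemma]\label{lem:reduce}
In $\Oh(n)$ time we can construct a word $w'\in[0\dd n)^n$ that has the same sets $F_1,\dots,F_n$ as $w$.
\end{lemma}
\begin{proof}
We run a procedure that makes $\Oh(n)$ comparisons, and we join two positions by an edge whenever they are found to hold equal letters.
The letter $w'[t]$ is the number of the connected component of $t$.
Equal letters of $w'$ correspond to equal letters of $w$, and \emph{every comparison made has the same outcome on $w'$ as on $w$}.
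The procedure begins by computing the smallest periods of all prefixes and suffixes~\cite{MP}. Consequently, $w$ and $w'$ have the same functions $a$, $b$, and $p$.

\paragraph{Scanning a block.}
For a power of two $\ell\le n$, a \emph{block of level $\ell$} is an interval $B=[z\dd z+\ell)$, where $\ell$ divides $z$ and $0\le z<n$.
It is \emph{inner} if $z\ge6\ell$ and $z+3\ell\le n$.
Let $X=w[z-2\ell\dd z+3\ell)$ and $R=w[0\dd4\ell)$, both truncated to $w$.

To \emph{scan} $B$, we align each position of $X$ with each of the at most four positions of $R$ divisible by $\ell$, and we extend the alignment as far as possible in both directions within $X$ and $R$.
This takes $\Oh(\ell)$ time using the prefix tables of Main and Lorentz~\cite{ML}, which need only equality tests.
A resulting fragment of $X$ is a \emph{match} if its length is at least $\ell$.
Every pair of equal fragments of $X$ and $R$ of length at least $\ell$ is contained in a match with the same alignment.

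A match that intersects $B$ contains its first or its last position. So if the matches cover $B$, then two of them do, and we can find these two in $\Oh(\ell)$ time.

\paragraph{The procedure.}
We process the levels in decreasing order. At level $\ell$, we consider each block $B=[z\dd z+\ell)$ in turn.
\begin{enumerate}
\item If $B$ lies in a marked block, and $[z\dd z+3\ell)$ lies in one of the two matches stored with that block, then skip $B$. Otherwise, scan $B$.
\item If $B$ is inner and does not lie in a marked block, check whether the matches cover it. If they do, \emph{mark} $B$ and store two matches covering it. If they do not, abandon this level.
\end{enumerate}

\paragraph{Running time.}
Passing pointers to marked blocks down from level to level takes $\sum_\ell\Oh(n/\ell)=\Oh(n)$ time.
Each level has $\Oh(1)$ blocks that are not inner and at most one block that causes it to be abandoned. Scanning these takes $\sum_\ell\Oh(\ell)=\Oh(n)$ time.
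The marked blocks are disjoint, so scanning them also takes $\Oh(n)$ time.

Any other scanned block lies in a marked block of a higher level $\ell^*$.
If its own level is $\ell$, it starts less than $3\ell$ positions before the end of one of the two stored matches.
There are at most six such blocks per level, and they cost $\Oh(\ell^*)$ in total. We charge this to the marked block.

\paragraph{Correctness.}
Every occurrence in $w'$ is an occurrence in $w$. By Lemma~\ref{lem:char}, each set $F_m$ of $w'$ is therefore contained in the corresponding set of $w$.

Conversely, let $v=w[i\dd i+m)$ be the leftmost occurrence of a seed of $w$, with $\ell\le m<2\ell$. This fragment lies in~$R$.
Each position of an inner block of level $\ell$ is at least $2\ell$ away from both ends of $w$. It is therefore covered by an occurrence of $v$ that lies in $X$, and hence by a match.
So level $\ell$ is not abandoned.

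We show by induction on $q$ that $w'[q\dd q+m)=w'[i\dd i+m)$ for every occurrence $q$ of $v$ in $w$.
Consider the block of level $\ell$ that contains $q$.
If it was scanned, a match aligns $[q\dd q+m)$ with $[i\dd i+m)$, and this match is valid in $w'$.
If it was skipped, then $[q\dd q+m)$ lies in a match stored with an inner block of some level $\ell^*$.
That match starts at position $4\ell^*$ or later and equals, also in $w'$, a fragment within the first $4\ell^*$ letters.
Hence $w'[q\dd q+m)=w'[q'\dd q'+m)$ for some $q'<q$. The position $q'$ is an occurrence of $v$ in $w$, so the inductive hypothesis applies.

Thus $w'[i\dd i+m)$ is a forward seed of $w'$, and Lemma~\ref{lem:char} puts $i$ in the set $F_m$ of $w'$.
\end{proof}

Applying Theorem~\ref{thm:main}, or the algorithm of~\cite{KKRRW}, to $w'$ gives our second result.

\begin{theorem}\label{thm:general}
For a word of length $n$ over a general unordered alphabet, all the outputs of Theorem~\ref{thm:main}, as well as a representation of the seeds by $\Oh(n)$ packages, can be computed in $\Oh(n)$ deterministic time.
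\end{theorem}

\section{Implementation of the Packed Operations}\label{sec:impl}
We use the parameter $\theta$ and the convention on tables from Section~\ref{sec:main}.

\subsection{Proof of Lemma~\ref{lem:ab}}
We treat $a$; the function $b$ is symmetric.
Let $z(m)$ be the length of the longest common prefix of $w$ and $w[m\dd n)$. Then $a(m)=\max_{1\le m'\le m}(m'+z(m'))$.

A \emph{slice} is a non-decreasing function on at most $\theta$ consecutive integers whose values differ by at most $3\theta$.
We store its domain, its first value, and its increments in unary, the latter in $\Oh(\theta)$ bits.
The maximum of two slices with a common domain is a slice and takes constant time to compute. If their first values differ by more than $3\theta$, one of them dominates, and otherwise we use a table.

We process the arguments in groups $[m_0\dd m_0+\theta)\cap[1\dd n]$, from left to right.
On a group, $a$ is the maximum of three functions:
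\begin{itemize}
\item the constant $a(m_0-1)$, where $a(0)=0$;
\item the running maximum $f_1$ of $m+\min(z(m),2\theta)$;
\item the running maximum $f_2$ of $m+z(m)$ over those $m$ in the group with $z(m)\ge2\theta$, taken to be $0$ before the first of them.
\end{itemize}
The function $f_1$ is a slice. We read it from a table indexed by $w[0\dd2\theta)$ and $w[m_0\dd m_0+3\theta)$, truncated to~$w$.
The same table gives the arguments $m_1<\dots<m_r$ in the group with $z(m_t)\ge2\theta$.
If $r\le1$, then at most one LCE query determines $f_2$.

Let $r\ge2$. By Fact~\ref{fct:per}(e), the $m_t$ form a progression with difference $\pi=\per(w[0\dd2\theta))$.
Let $w[0\dd\lambda)$ and $w[m_1\dd e)$ be the longest fragments with period $\pi$ starting at $0$ and at $m_1$. Two LCE queries give $\lambda$ and $e$.
Comparing the positions at which the period breaks, we obtain
\[m_t+z(m_t)\ \begin{cases}=m_t+\lambda&\text{if }m_t+\lambda<e,\\ \ge e&\text{if }m_t+\lambda=e,\\ =e&\text{if }m_t+\lambda>e.\end{cases}\]
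Let $m^*$ be the first $m_t$ with $m_t+\lambda\ge e$, if there is one.
The function $f_2$ is $0$ before $m_1$, then follows the values $m_t+\lambda$, and from $m^*$ on is the constant $m^*+z(m^*)$.
These are at most three slices, obtained with a table lookup and one more LCE query.

Hence each group yields $\Oh(1)$ slices of $a$ in constant time.
Each slice is written into a zero-initialized vector of $2n$ bits with $\Oh(1)$ word operations.\qed

\subsection{Proof of Lemma~\ref{lem:count}}
Greedily cut each range $[\ell\dd2\ell)\cap[1\dd n]$ into \emph{segments} on which each of the following functions grows by less than $\theta$: the identity $m$, the functions $a$ and $b$, and the $\Oh(1)$ step functions $\pi\lfloor(m+\kappa)/\pi\rfloor$ of this scale.
Each cut is found in constant time, by rank and select or by arithmetic.
The functions $a$ and $b$ grow by at most $n$ overall, and the others grow by $\Oh(\ell)$ within a scale. So there are $\Oh(n/\theta)$ segments.
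Cut each segment once more, at the first $m$ in it with $a(m)>a(m-1)$, if there is one.

On a segment starting at $m_0$, the increments of all these functions are described by $\Oh(\theta)$ bits.
For $a$ and $b$ we extract them from the codes. A step function is either constant there, or it is described by $\pi<\theta$ and $(m_0+\kappa)\bmod\pi$.
The function $p$ is either constant there, or $p(m_0)=m_0$ and $p(m)$ is the last point of increase of $a$ up to $m$. So its increments are also below $\theta$ and are determined by those of $a$.

By inclusion--exclusion over the $\Oh(1)$ cells, it suffices to count, on one segment, the solutions $(i,m)$ of one system consisting of \eqref{eq:left} and $\Oh(1)$ cell inequalities.
Each inequality is an upper bound $i\le\gamma+\delta(m)$, a lower bound $i\ge\gamma+\delta(m)$, or a \emph{guard} $0\le\gamma+\delta(m)$.
Here $|\delta(m)|\le3\theta$, and $\delta$ is described by $\Oh(\theta)$ bits. It remains to make the constants $\gamma$ small.

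A guard with $|\gamma|>3\theta$ is always true or always false on the segment, so it can be resolved at once.
Let $U$ be the smallest constant of an upper bound, and let $L$ be the largest constant of a lower bound.
Upper bounds with $\gamma>U+6\theta$ and lower bounds with $\gamma<L-6\theta$ are redundant, and we drop them.
If $U-L<-6\theta$, there are no solutions.
If $U-L>6\theta$, we subtract $E=U-L-6\theta$ from all the upper bounds.
For each $m$ satisfying the guards, this removes exactly $E$ solutions and leaves at least one.

After shifting $i$ by $L$, all constants are $\Oh(\theta)$ in absolute value, so the system is described by $\Oh(\theta)$ bits.
One table lookup gives the number of its solutions, the number of values $m$ satisfying the guards, and the bit mask of the values $m$ that have a solution.
The first two numbers, together with $E$, give the count for the original system.
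The bitwise disjunction of the masks for the individual cells marks the lengths with $F_m\ne\emptyset$.
Each segment thus takes constant time.\qed

\end{document}
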